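# Consistency and the Bernstein-von Mises theorem for normalised completely random measures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Normalised completely random measures are a standard generalisation of the Dirichlet process, but the frequentist validity of their posterior distributions is understood only in special cases. For homogeneous priors and atomless true distributions we give necessary and sufficient conditions for consistency, for contraction at a given rate, and for the Bernstein-von Mises theorem, without any regularity assumption on the Lévy measure. For self-decomposable priors we prove consistency at every discrete distribution, and we characterise the priors that satisfy the Bernstein-von Mises theorem at every distribution. A slowly varying Lévy tail turns out to be necessary but not sufficient for consistency. The normalised beta process gives correct credible intervals if and only if its concentration parameter is at least one.

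## 1 Introduction

The posterior distribution of the Dirichlet process satisfies a Bernstein-von Mises theorem, whatever the distribution of the data (Lo, 1983). Its credible intervals for a mean are therefore asymptotic confidence intervals. The Dirichlet process is a normalised gamma process, and normalising other completely random measures gives a large and much used class of priors (Kingman, 1975; Regazzini et al., 2003). In this paper we ask which members of this class are consistent, and which satisfy the Bernstein-von Mises theorem.

Earlier answers concern particular families or require regularity conditions. James (2008) and Franssen and van der Vaart (2022) studied the Pitman-Yor process, which includes the normalised stable process, and De Blasi et al. (2013) studied consistency of Gibbs-type priors. Jang et al. (2010) gave a consistency criterion for species sampling priors, in terms of predictive probabilities that are assumed to vary smoothly. Closest to our work are Zhang and Hu (2022). They proved consistency results for normalised completely random measures under monotonicity and boundedness assumptions on ratios of derivatives of the Laplace exponent, and a Bernstein-von Mises theorem for the generalised gamma family. In that family the stability index $\sigma$ decides everything: at an atomless distribution the posterior keeps weight $\sigma$ on the prior mean, and $\sigma=0$ is the Dirichlet process. As far as we know, no characterisation over general Lévy measures has been available.

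We show that the right replacement for $\sigma$ is an average of a local index. Let $\psi$ be the Laplace exponent of the total mass, and put $\kappa(\lambda)=\lambda\psi'(\lambda)$ and $\eta(\lambda)=\lambda\kappa'(\lambda)/\kappa(\lambda)$. Define
$$
\varepsilon_n^2=\frac{\int_0^\infty \eta(\lambda)^2\,\kappa(\lambda)^n e^{-\psi(\lambda)}\,d\lambda/\lambda}{\int_0^\infty \kappa(\lambda)^n e^{-\psi(\lambda)}\,d\lambda/\lambda}. \tag{1.1}
$$
At every atomless distribution other than the prior mean, the posterior is consistent if and only if $\varepsilon_n\to0$. It satisfies the Bernstein-von Mises theorem if and only if $\sqrt n\,\varepsilon_n\to0$. If the total mass is self-decomposable, as it is for most priors in use, the second condition gives the functional Bernstein-von Mises theorem at every true distribution, with or without atoms.

The known examples suggest that only the behaviour of the Lévy measure near zero matters, as in the results of Kim and Lee (2001, 2004) on neutral to the right priors. This is not so. A Lévy density can match that of the gamma process at zero and still give credible intervals that are too short by an arbitrary factor.

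Our method comes from Eggen et al. (2023), who met the normalised extended gamma process in a sensitivity analysis for missing data. They start from the representation of the posterior by James et al. (2009), in which the weights of the observations are independent given a mixing variable. They then locate the mixing variable and compare the weighted empirical distribution with the Bayesian bootstrap. Their weights are exponential variables, whereas for a general Lévy measure little can be said about a single weight. We use instead that the rescaled *total* mass has an exact gamma distribution. Its mean controls the bias of the posterior, its variance controls the spread, and its fourth moment gives normality.

Section 2 describes the prior and the posterior. Section 3 treats atomless true distributions, and Section 4 turns the criterion into growth conditions on $\psi$. Section 5 treats general true distributions and includes an extension to non-homogeneous priors. We compare specific priors in Section 6 and mention remaining questions in Section 7. The estimates for the mixing distribution are collected in Section 8.

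### 1.1 Notation

We write $Pf$ for $\int f\,dP$, $\|f\|$ for the supremum norm, and $d(P,Q)=\sup_A|P(A)-Q(A)|$. The observations $X^{(n)}=(X_1,\ldots,X_n)$ have empirical distribution $\mathbb P_n$. In frequentist statements they are a sample from $P_0$, and $\sigma_f^2=P_0f^2-(P_0f)^2$. Posterior expectation and variance are denoted by $\mathbb E_n$ and $\operatorname{var}_n$. The statement $Z_n\mid X^{(n)}\rightsquigarrow Z$ means that the bounded Lipschitz distance between the two laws tends to zero, almost surely or in probability as indicated. Finally, $\mathbb B_{P_0}$ is a $P_0$-Brownian bridge, and $\Gamma_m$ is a gamma variable with shape $m$ and rate 1.

## 2 Model specification

Let $a$ be an atomless probability measure on a Polish space $\mathfrak X$. Let $\rho$ be an infinite measure on $(0,\infty)$ with $\int(s\wedge1)\,\rho(ds)<\infty$. The completely random measure $U$ puts mass $s$ at $x$ for every point $(x,s)$ of a Poisson process with intensity $a\times\rho$. The prior is the law of $P=U/U(\mathfrak X)$, and given $P$ the observations are an i.i.d. sample from $P$. The prior mean is $a$, and any total mass parameter is absorbed in $\rho$.

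For $\lambda>0$ and $m\ge1$, define
$$
\psi(\lambda)=\int(1-e^{-\lambda s})\,\rho(ds),\qquad \kappa_m(\lambda)=\frac1{(m-1)!}\int(\lambda s)^me^{-\lambda s}\,\rho(ds).
$$
The functions in (1.1) are $\kappa=\kappa_1$ and $\eta=1-\kappa_2/\kappa$. The function $\psi$ increases from $0$ to $\infty$ and is $o(\lambda)$ at infinity. The functions $\kappa_m(\lambda)/\lambda^m$ are decreasing, and
$$
0<\kappa\le\psi,\qquad \eta<1,\qquad d\psi=\kappa\,d\lambda/\lambda,\qquad d\kappa=\eta\,d\psi. \tag{2.1}
$$

Let $\tilde X_1,\ldots,\tilde X_{K_n}$ be the distinct observations, with multiplicities $N_1,\ldots,N_{K_n}$. By James et al. (2009), or Theorem 14.56 of Ghosal and van der Vaart (2017), a draw from the posterior is generated as follows.

- Draw $\Lambda$ from the distribution proportional to
$$
L(\lambda)e^{-\psi(\lambda)}\,\frac{d\lambda}\lambda,\qquad L=\prod_{j=1}^{K_n}\kappa_{N_j}. \tag{2.2}
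$$
- Given $\Lambda=\lambda$, independently draw a completely random measure $\Psi$ with intensity $e^{-\lambda s}a(dx)\rho(ds)$ and variables $J_j$ with laws proportional to $s^{N_j}e^{-\lambda s}\rho(ds)$.
- Set $U=\Psi+\sum_jJ_j\delta_{\tilde X_j}$ and $P=U/U(\mathfrak X)$.

We always use this version of the posterior, which is defined for all data. The next lemma reflects the way James et al. (2009) define $\Lambda$. We verify it for the present version.

**Lemma 2.1** (Total mass). *For all data, the variable $G=\Lambda U(\mathfrak X)$ is a posteriori distributed as $\Gamma_n$ and independent of $P$.*

*Proof.* Given $\Lambda=\lambda$, the law of $\Psi$ has density $e^{\psi(\lambda)-\lambda\Psi(\mathfrak X)}$ relative to the prior law $Q$ of $U$. The joint law of $(\Lambda,\Psi,J_1,\ldots,J_{K_n})$ is therefore proportional to
$$
\lambda^{n-1}e^{-\lambda(\Psi(\mathfrak X)+\sum_js_j)}\,d\lambda\;Q(d\Psi)\prod_js_j^{N_j}\rho(ds_j).
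$$
Given the other variables, $\Lambda$ is thus gamma with shape $n$ and rate $U(\mathfrak X)$. ∎

With $\Phi=\Lambda\Psi$ and $\xi_j=\Lambda J_j$, we obtain
$$
GP=\Phi+\sum_{j=1}^{K_n}\xi_j\delta_{\tilde X_j}. \tag{2.3}
$$
Given $\Lambda$ the terms on the right are independent, and by Campbell's formula the $m$th cumulant of $\Phi f$ is $(m-1)!\,\kappa_m(\Lambda)\,af^m$.

Let $p_n$ be the predictive probability that $X_{n+1}$ differs from all of $X_1,\ldots,X_n$. Evaluating (2.3) on the complement of the sample and using Lemma 2.1 gives
$$
np_n=\mathbb E_n\Phi(\mathfrak X)=\mathbb E_n\kappa(\Lambda). \tag{2.4}
$$

## 3 Atomless true distributions

If $P_0$ is atomless, the observations are almost surely distinct. The mixing distribution (2.2) is then the nonrandom probability measure $\pi_n$ proportional to $\kappa^ne^{-\psi}\,d\lambda/\lambda$, and $\varepsilon_n^2=\pi_n\eta^2$.

Put $\theta_n=\pi_n\kappa$ and $\beta_n^2=\pi_n\kappa^2$, which are finite by (2.1). Since $d\pi_{n+1}=\kappa\,d\pi_n/\theta_n$, we have $\beta_n^2=\theta_n\theta_{n+1}$. With Jensen's inequality this yields
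$$
\theta_n\le\beta_n\le\theta_{n+1}. \tag{3.1}
$$

**Theorem 3.1** (Bernstein-von Mises, arbitrary Lévy measure). *Let $P_0$ be atomless, let $f$ be bounded and measurable, and let $r_n\ge n^{-1/2}$ be nonincreasing.*

*(i) If $\varepsilon_n\to0$, then $Pf\mid X^{(n)}\rightsquigarrow P_0f$, almost surely.*

*(ii) If $\varepsilon_n=O(r_n)$, then $\Pi(|Pf-P_0f|>M_nr_n\mid X^{(n)})\to0$ in probability, for every $M_n\to\infty$.*

*(iii) If $\sqrt n\,\varepsilon_n\to0$, then $\sqrt n(P-\mathbb P_n)f\mid X^{(n)}\rightsquigarrow N(0,\sigma_f^2)$, almost surely.*

*If $af\ne P_0f$ and $\sigma_f>0$, then in each part the condition on $\varepsilon_n$ is also necessary, even for convergence in probability.*

*Proof.* Given $\Lambda$, the variables $\xi_1,\ldots,\xi_n$ are i.i.d. with mean $1-\eta(\Lambda)$. Let $v(\Lambda)$ and $w(\Lambda)$ be their second and fourth central moments. Omitting the argument $\Lambda$, set
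$$
B=\mathbb E_n(G\mid\Lambda)-n=\kappa-n\eta,\qquad V=\operatorname{var}_n(G\mid\Lambda)=nv+\kappa_2 .
$$
Because $G$ has mean and variance $n$,
$$
\theta_n=n\,\pi_n\eta,\qquad \pi_nB^2+\pi_nV=n. \tag{3.2}
$$
It follows that
$$
\theta_n\le n\varepsilon_n,\qquad|\beta_n-n\varepsilon_n|\le\sqrt n,\qquad \pi_n\kappa_2=\theta_n(1-\pi_{n+1}\eta)\le\theta_n. \tag{3.3}
$$

Let $f_n=f-\mathbb P_nf$ and $Z_n=\sqrt n\,Pf_n$. Since $\sum_if_n(X_i)=0$, equation (2.3) gives
$$
\frac{GZ_n}{\sqrt n}=\Phi f_n+\sum_{i=1}^n\xi_if_n(X_i)=\kappa(\Lambda)\,af_n+R_n, \tag{3.4}
$$
where, given $\Lambda$, the variable $R_n$ has mean zero and variance $nv\,\mathbb P_nf_n^2+\kappa_2\,af_n^2$. In particular, $\mathbb E_nR_n^2\le4\|f\|^2n$ by (3.2). As $G$ is independent of $Z_n$,
$$
\mathbb E_nZ_n=\frac{\theta_n}{\sqrt n}\,af_n,\qquad (n+1)\,\mathbb E_nZ_n^2=\beta_n^2(af_n)^2+\mathbb E_nR_n^2. \tag{3.5}
$$
Parts (i) and (ii) follow from (3.3), (3.5) and Chebyshev's inequality, together with the law of large numbers and the central limit theorem for $\mathbb P_nf$.

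*Proof of (iii).* By (3.3) and (3.1), both $\theta_n$ and $\beta_n$ are $o(\sqrt n)$. Hence $\pi_nB^2=o(n)$ and $\pi_nV=n+o(n)$. Jensen's inequality gives $\pi_nB^6\le\mathbb E(\Gamma_n-n)^6=O(n^3)$, so that
$$
\pi_nB^4\le(\pi_nB^2\,\pi_nB^6)^{1/2}=o(n^2).
$$
Since $\mathbb E(\Gamma_n-n)^4=3n^2+6n$, the conditionally centred variable $Y=G-n-B$ satisfies $\mathbb E_nY^4=3n^2+o(n^2)$. On the other hand, adding fourth cumulants and using $nv\le V$,
$$
\mathbb E_n(Y^4\mid\Lambda)=3V^2+n(w-3v^2)+6\kappa_4\ge3(1-1/n)V^2+nw .
$$
Because $\pi_nV^2\ge(\pi_nV)^2=n^2+o(n^2)$, this forces $\pi_nV^2=n^2+o(n^2)$ and $\pi_nw=o(n)$. Thus $V/n\to1$ in quadratic mean. By (3.3) we also have $\kappa_2/n\to0$ in mean, so $v\to1$ in probability. Lemma 3.1 below completes the proof of (iii).

*Necessity in (i).* Since $f$ is bounded, consistency implies $\mathbb E_nZ_n^2/n\to0$ in probability. As $af_n\to af-P_0f\neq0$, equation (3.5) gives $\beta_n=o(n)$. Hence $\varepsilon_n\to0$ by (3.3).

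*Necessity in (ii).* Consider the joint law under which the data are drawn from $P_0$ and the remaining variables from the posterior. Under this law $Z_n/\sqrt n=O_P(r_n)$, $G=O_P(n)$ and $R_n=O_P(\sqrt n)$. By (3.4), $\kappa(\Lambda)=O_P(nr_n)$. The medians $\mu_n$ of $\kappa$ under $\pi_n$ are therefore $O(nr_n)$. Now
$$
\frac1{\theta_n}=\pi_{n+1}\frac1\kappa\ge\frac1{2\mu_{n+1}} .
$$
Thus $\beta_n\le\theta_{n+1}\le2\mu_{n+2}=O(nr_n)$, and (3.3) gives $\varepsilon_n=O(r_n)$.

*Necessity in (iii).* Under the joint law, $Z_n$ tends in distribution to $N(0,\sigma_f^2)$. The preceding paragraph gives $\beta_n=O(\sqrt n)$, so that $\mathbb EZ_n^2$ is bounded by (3.5). Therefore
$$
\mathbb EZ_n=\theta_n(af-P_0f)/\sqrt n\to0 ,
$$
and $\theta_n$ and $\beta_n$ are $o(\sqrt n)$. Then $(\pi_nB^2)^{1/2}=n\varepsilon_n+o(\sqrt n)$, and (3.2) and (3.3) give $\pi_nv=1-n\varepsilon_n^2+o(1)$. Substituting this in (3.5), we find, uniformly in the data,
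$$
\mathbb E_nZ_n^2=(1-n\varepsilon_n^2)\,\mathbb P_nf_n^2+o(1). \tag{3.6}
$$
By Fatou's lemma,
$$
\sigma_f^2\le\liminf\mathbb EZ_n^2=(1-\limsup n\varepsilon_n^2)\,\sigma_f^2 .
$$
Hence $n\varepsilon_n^2\to0$. ∎

**Lemma 3.1.** *Let $P_0$ be atomless and $\theta_n=o(\sqrt n)$. Suppose that $v\to v_0>0$ and $w/n\to0$ in $\pi_n$-probability. Then $Z_n\mid X^{(n)}\rightsquigarrow N(0,v_0\sigma_f^2)$ almost surely, for every bounded measurable $f$.*

*Proof.* In (3.4) we have $G/n\to1$ and $\mathbb E_n|\Phi f_n|\le2\|f\|\theta_n=o(\sqrt n)$. It remains to consider $n^{-1/2}\sum_i\xi_if_n(X_i)$. If $\sigma_f=0$, this vanishes almost surely.

Otherwise, fix a data sequence with $\mathbb P_nf_n^2\to\sigma_f^2$. The third absolute central moment of $\xi_i$ given $\Lambda$ is at most $\sqrt{vw}$. By the Berry-Esseen theorem, the Kolmogorov distance between the conditional law of the sum and $N(0,v\,\mathbb P_nf_n^2)$ is at most a multiple of
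$$
\frac{\|f\|\sqrt{w/n}}{v\,(\mathbb P_nf_n^2)^{1/2}} .
$$
This tends to zero in probability. Averaging over $\Lambda$ gives the result. ∎

**Remark 3.1.** For every atomless $P_0\ne a$ there is a bounded continuous $f$ with $af\neq P_0f$ and $\sigma_f>0$. Weak consistency therefore holds at all such $P_0$ or at none, and the same is true of the Bernstein-von Mises theorem. Joint convergence for finitely many $f$ follows by the Cramér-Wold device.

**Remark 3.2.** By (3.5), the bias of the posterior is negligible if $\theta_n=o(\sqrt n)$. Only this was used to derive (3.6), so in that case
$$
n\operatorname{var}_n(Pf)=(1-n\varepsilon_n^2)\,\sigma_f^2+o(1).
$$
A posterior with negligible bias can thus be too concentrated, but it is never too dispersed.

The first possibility occurs when the mixing variable fails to escape to infinity.

**Corollary 3.1** (Interior maximum). *Suppose that $\kappa$ has a unique point of global maximum $\lambda_\infty$, and that $\limsup_{\lambda\to\infty}\kappa(\lambda)<\kappa(\lambda_\infty)$. Then, for atomless $P_0$ and bounded measurable $f$, almost surely,*
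$$
\sqrt n(P-\mathbb P_n)f\mid X^{(n)}\rightsquigarrow N(0,v_0\sigma_f^2),\qquad v_0=1+\frac{\lambda_\infty^2\kappa''(\lambda_\infty)}{\kappa(\lambda_\infty)}.
$$

*Proof.* The measure $\pi_n$ is proportional to $\kappa^{n-1}\pi_1$, and $\pi_1$ has full support. Hence $\pi_n$ converges to the Dirac measure at $\lambda_\infty$. The sequence $\theta_n$ is bounded, and $v$ and $w$ are positive continuous functions. Lemma 3.1 therefore applies with $v_0=v(\lambda_\infty)$.

The variance of $J_1$ given $\Lambda=\lambda$ is minus the derivative of its mean $(1-\eta(\lambda))/\lambda$. Thus $v=1-\eta+\lambda\eta'$, which takes the stated value where $\kappa'=0$. ∎

## 4 Conditions on the Laplace exponent

The order of the bias can be found without integration. Let $\lambda_n$ be a point of maximum of $\kappa^ne^{-\psi}$, which exists because $\kappa\le\psi$. Put
$$
h_n=\kappa(\lambda_n)=n\,\eta(\lambda_n)<n,
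$$
where the second equality is the stationary equation. Comparing the maximum properties for $n$ and $n+1$ shows that $h_n$ is nondecreasing. The maximum property itself can be written as
$$
\kappa(\lambda)\le h_n\,e^{(\psi(\lambda)-\psi(\lambda_n))/n},\qquad\lambda>0. \tag{4.1}
$$

**Theorem 4.1** (Growth conditions). *We have $\varepsilon_n\to0$ if and only if $h_n=o(n)$, and $\varepsilon_n=O(n^{-1/2})$ if and only if $h_n=O(\sqrt n)$. If $\sqrt n\,\varepsilon_n\to0$, then $h_n=o(\sqrt n)$. Moreover, for $0<\gamma\le1$ and with $\lambda\to\infty$:*

*(i) If $\kappa=o((\psi/\log\psi)^\gamma)$, then $h_n=o(n^\gamma)$.*

*(ii) If $h_n=o(n^\gamma)$, then $\kappa=o(\psi^\gamma)$. The converse holds if $\eta$ is eventually nonincreasing.*

*(iii) If $\kappa\asymp\psi^\gamma$, then $h_n\asymp n^\gamma$.*

*Proof.* The first assertions follow from (3.1), (3.3) and Lemma 8.2, which compares $\theta_n$ and $h_n$.

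For (i), inequality (4.1) at $\lambda=1$ gives, for large $n$,
$$
\psi(\lambda_n)\le\psi(1)+n\log(n/\kappa(1))\le2n\log n .
$$
Under the assumption, the supremum of $\kappa$ over $\{\psi\le2n\log n\}$ is $o(n^\gamma)$.

For (ii), apply (4.1) with $n=\lceil\psi(\lambda)\rceil$ to obtain $\kappa(\lambda)\le eh_n$. Conversely, let $\eta$ be nonincreasing on $[c,\infty)$. If $\lambda_n>c$, then by (2.1),
$$
h_n\ge\int_c^{\lambda_n}\eta\,d\psi\ge\frac{h_n}n\bigl(\psi(\lambda_n)-\psi(c)\bigr).
$$
Hence $\psi(\lambda_n)\le n+\psi(c)$ in all cases, and $\kappa=o(\psi^\gamma)$ implies $h_n=o(n^\gamma)$.

For (iii), put $y_n=\psi(\lambda_n)/n$ and apply (4.1) at the point where $\psi=n$. This gives $n^\gamma e^{y_n}\lesssim h_n$. In particular $\lambda_n\to\infty$, so that $h_n\lesssim(ny_n)^\gamma$. The two inequalities show that $y_n$ is bounded and $h_n\asymp n^\gamma$. ∎

The condition $\kappa=o(\psi)$ says that $\psi$ is slowly varying at infinity. By Karamata's Tauberian theorem, this is equivalent to slow variation of $\rho(s,\infty)$ at zero. Slow variation is therefore necessary for consistency. The next theorem shows that it is not sufficient, and that the logarithm in (i) is sharp.

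**Theorem 4.2** (Sharpness). *For $\gamma=1$ and for $\gamma=1/2$, there is a sum of independent gamma processes with $\kappa=O((\psi/\log\psi)^\gamma)$ and $\limsup h_n/n^\gamma>0$. At every atomless $P_0\neq a$, the first prior is inconsistent and the second fails the Bernstein-von Mises theorem.*

*Proof.* Take $\rho(ds)=s^{-1}\sum_{j\ge0}A_je^{-b_js}\,ds$ with $A_0=b_0=1$, so that
$$
\psi(\lambda)=\sum_jA_j\log(1+\lambda/b_j),\qquad\kappa(\lambda)=\sum_j\frac{A_j\lambda}{\lambda+b_j}.
$$
Given the terms with $i<j$, let $S_j=\sum_{i<j}A_i$. For an integer $A_j$, set $n_j=A_j^{1/\gamma}$ and define $b_j$ by
$$
\sum_{i<j}A_i\log(1+b_j/b_i)=\tfrac14n_j\log A_j .
$$
Then $b_j$ grows faster than every power of $A_j$. We can thus choose $A_j$ so large that $A_j\ge(S_j+2)^2$ and $b_j\ge2^jA_jb_{j-1}$.

For $\lambda\le b_j$, the terms with $i>j$ contribute at most 1 to $\psi$ and to $\kappa$. In particular, $\rho$ is a Lévy measure, and
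$$
\begin{aligned}
\kappa(\lambda)&\le S_j+2\le\sqrt{A_j},&&\lambda\le b_j/A_j,\\
\psi(\lambda)&\ge(\tfrac14n_j-S_j)\log A_j,&&\lambda\ge b_j/A_j .
\end{aligned}
$$
For large $j$, on the interval $[b_j/A_j,b_{j+1}/A_{j+1}]$ we therefore have $\kappa\le2A_j$ and $\psi\ge\frac15n_j\log A_j$. This proves the growth bound.

Now take $n=n_j$. At $b_j$ the function $n\log\kappa-\psi$ is at least
$$
\tfrac34n\log A_j-n\log4-1 .
$$
For $\lambda\le b_j/A_j$ it is at most $\frac12n\log A_j$. At any other point with $\kappa\le A_j/5$ it is at most
$$
\tfrac34n\log A_j-n\log5+\sqrt{A_j}\log A_j .
$$
For large $j$, both upper bounds are below the value at $b_j$. Hence $h_{n_j}>A_j/5=n_j^\gamma/5$. The final assertion follows from Theorems 3.1 and 4.1. ∎

## 5 General true distributions

If $P_0$ has atoms, some regularity of $\rho$ is needed, as Example 6.5 will show. In this section we assume that
$$
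\rho(ds)=s^{-1}k(s)\,ds,\qquad k\text{ nonincreasing and right continuous}. \tag{5.1}
$$
This says that $U(\mathfrak X)$ is self-decomposable. It holds for the gamma, stable, inverse Gaussian and generalised gamma processes, and for all sums of these. Under (5.1),
$$
\kappa_m(\lambda)=\mathbb E\,k(\Gamma_m/\lambda), \tag{5.2}
$$
so that $\kappa_m$ is nondecreasing in $\lambda$ and $\kappa_m\le\kappa$.

Let $D_n\sim\mathrm{DP}(n\mathbb P_n)$ be the Bayesian bootstrap (Rubin, 1981). We measure its distance to the posterior by
$$
W_n=\sup_g\bigl|\mathbb E_ng(P)-\mathbb E_ng(D_n)\bigr|,
$$
where $g$ ranges over the measurable functions with $|g(P)-g(Q)|\le d(P,Q)$.

**Theorem 5.1** (Distance to the Bayesian bootstrap). *Under (5.1), $p_n\le W_n\le3p_n$ for every $n$ and all data.*

*Proof.* For the lower bound, let $g(P)$ be the mass that $P$ gives to the complement of the sample.

Given $\Lambda=\lambda$, the density of $\xi_j$ is proportional to $t^{N_j-1}e^{-t}k(t/\lambda)$. Its ratio to the density of $\Gamma_{N_j}$ is nonincreasing, so $\xi_j$ is stochastically smaller than $\Gamma_{N_j}$. Apply both quantile functions to the same uniform variable, taken independent across $j$ and independent of $(\Lambda,\Phi)$. This gives independent variables $G_j\sim\Gamma_{N_j}$ with $\xi_j\le G_j$.

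Put $G'=\sum_jG_j$, and realise $D_n$ as $\sum_jG_j\delta_{\tilde X_j}/G'$, which is independent of $G'$. In terms of the positive measure $\Delta=\sum_j(G_j-\xi_j)\delta_{\tilde X_j}$, equation (2.3) becomes
$$
GP=G'D_n+\Phi-\Delta .
$$
Both $G$ and $G'$ have mean $n$. Hence $\mathbb E_n\Delta(\mathfrak X)=\mathbb E_n\Phi(\mathfrak X)=np_n$, by (2.4). Furthermore,
$$
G(P-D_n)=\bigl(\Phi-\Phi(\mathfrak X)D_n\bigr)-\bigl(\Delta-\Delta(\mathfrak X)D_n\bigr).
$$
Thus $G\,d(P,D_n)$ and $|G-G'|$ are both bounded by $\Phi(\mathfrak X)+\Delta(\mathfrak X)$.

After subtracting a constant, we may assume $|g|\le1/2$. By Lemma 2.1,
$$
\begin{aligned}
n\bigl|\mathbb E_ng(P)-\mathbb E_ng(D_n)\bigr|&=\bigl|\mathbb E_n[Gg(P)-G'g(D_n)]\bigr|\\
&\le\mathbb E_n[G\,d(P,D_n)]+\tfrac12\mathbb E_n|G-G'|\le3np_n .\qquad∎
\end{aligned}
$$

**Corollary 5.1** (Discrete distributions). *Under (5.1), $\mathbb E_nd(P,P_0)\to0$ almost surely, for every discrete $P_0$.*

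*Proof.* We have $p_n\to0$ by Lemma 8.3. For every atom $x$ of $P_0$, the beta variable $D_n\{x\}$ tends to $P_0\{x\}$. Scheffé's lemma then gives $\mathbb E_nd(D_n,P_0)\to0$. Apply Theorem 5.1 with $g=d(\cdot,P_0)$. ∎

**Theorem 5.2** (Functional Bernstein-von Mises). *Under (5.1), the following statements are equivalent.*

*(a) For some atomless $P_0\ne a$ and every bounded continuous $f$, we have $\sqrt n(P-\mathbb P_n)f\mid X^{(n)}\rightsquigarrow N(0,\sigma_f^2)$ in probability.*

*(b) $\sqrt n\,\varepsilon_n\to0$.*

*(c) $h_n=o(\sqrt n)$.*

*(d) $\sqrt n\,W_n\to0$, uniformly in the data.*

*(e) For every $P_0$ and every countable, uniformly bounded $P_0$-Donsker class $\mathcal F$, almost surely,*
$$
\sqrt n(P-\mathbb P_n)\mid X^{(n)}\rightsquigarrow\mathbb B_{P_0}\qquad\text{in }\ell^\infty(\mathcal F).
$$

*Proof.* Theorem 3.1 shows that (a) implies (b), and Theorem 4.1 that (b) implies (c). Lemma 8.4 and Theorem 5.1 show that (c) implies (d).

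Assume (d), and let $\mathcal F$ be bounded by $F$. If $\varphi$ is bounded and 1-Lipschitz on $\ell^\infty(\mathcal F)$, then $P\mapsto\varphi(\sqrt n(P-\mathbb P_n))$ is $2F\sqrt n$-Lipschitz for $d$. The conditional laws of $\sqrt n(P-\mathbb P_n)$ and $\sqrt n(D_n-\mathbb P_n)$ are therefore within bounded Lipschitz distance $2F\sqrt n\,W_n$. By Præstgaard and Wellner (1993), the second process converges conditionally to $\mathbb B_{P_0}$, almost surely, on every countable Donsker class with square-integrable envelope. This proves (e).

Finally, (e) contains (a) as a special case. ∎

The coupling does not use homogeneity. Consider an intensity $s^{-1}k(s,x)\,ds\,da(x)$, with $k$ measurable and nonincreasing in $s$. Put $\bar k(s)=\int k(s,x)\,da(x)$, assume that $s^{-1}\bar k(s)\,ds$ is a Lévy measure, and use it to define $\psi$ and $\kappa$.

The representation of James et al. (2009) remains valid. The measure $\Psi$ has intensity $e^{-\lambda s}$ times the prior intensity, while $\kappa_{N_j}$ and the law of $J_j$ are computed from $k(\cdot,\tilde X_j)$. The proofs of Lemma 2.1, equation (2.4), Theorem 5.1 and Lemma 8.1 are unchanged.

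**Theorem 5.3** (Non-homogeneous intensities). *Suppose that $\kappa=o((\psi/\log\psi)^{1/2})$. Suppose also that, for some $s_0>0$ and some measurable $A:\mathfrak X\to[1,\infty)$,*
$$
k(s,x)\le A(x)\bigl(1+\bar k(s)\bigr),\qquad k(s_0,x)\ge1/A(x),\qquad\text{for all }s,x .
$$
*Then the convergence in Theorem 5.2(e) holds for every $P_0$ with $P_0\log A<\infty$.*

*Proof.* It suffices to show that $np_n=o(\sqrt n)$ almost surely. Apply Lemma 8.1 with $\lambda_*=2n/s_0$, and with $u$ the supremum of $\kappa$ over $\{\psi\le4n\log n\}$. Then $u=o(\sqrt n)$, and $\psi(\lambda_*)\le n$ eventually.

By (5.2) and Markov's inequality, the $j$th factor of $L(\lambda)/L(\lambda_*)$ is at most $2A(\tilde X_j)^2(1+\psi(\lambda))$. By the law of large numbers, the product is eventually at most $C^n(1+\psi(\lambda))^n$, for a constant $C$. On $\{\psi>4n\log n\}$ the integrand in Lemma 8.1 is therefore eventually at most $e^{-\psi/2}$. Hence $np_n\le u+2n^{1-2n}$. ∎

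## 6 Comparison of priors

**Example 6.1** (Bounded $k$). If $k$ in (5.1) is bounded, then $\kappa\le k(0+)$. By (2.4) and Theorem 5.1, $W_n\le3k(0+)/n$ for all data. This covers the Dirichlet process and normalised finite sums of gamma processes with different scales.

**Example 6.2** (Positive index). For the stable process, $\eta$ is constant and $\varepsilon_n=\sigma$. More generally, by Theorem 4.1, every prior whose Lévy tail is not slowly varying is inconsistent at all atomless $P_0\ne a$. Under (5.1) it is still consistent at all discrete $P_0$.

**Example 6.3** (Logarithmic singularity). Let $k$ be as in (5.1), with $k(s)\asymp(\log(1/s))^\alpha$ as $s\to0$, for some $\alpha>0$. By (5.2) and (2.1), $\kappa\asymp(\log\lambda)^\alpha$ and $\psi\asymp(\log\lambda)^{1+\alpha}$. Hence $h_n\asymp n^{\alpha/(1+\alpha)}$.

For $\alpha<1$ the Bernstein-von Mises theorem holds at every $P_0$. For $\alpha=1$ it fails at atomless $P_0\neq a$, although the posterior contracts at rate $n^{-1/2}$. For $\alpha>1$, Lemma 8.2 and (3.3) show that the exact rate at these $P_0$ is $n^{-1/(1+\alpha)}$. Every polynomial rate slower than $n^{-1/2}$ thus occurs.

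**Example 6.4** (Normalised beta process). Let $\rho(ds)=Ms^{-1}(1-s)^{c-1}\,ds$ on $(0,1)$, with $M,c>0$. For $c\ge1$, Example 6.1 applies. For $c<1$, partial integration in $\kappa(\lambda)=M\int_0^1\lambda e^{-\lambda s}(1-s)^{c-1}\,ds$ gives
$$
\kappa'(\lambda)=M-\kappa(\lambda)\Bigl(1-\frac{1-c}\lambda\Bigr).
$$
Differentiating again, we find $\lambda^2\kappa''=-(1-c)\kappa$ at every stationary point. Each stationary point is thus a strict local maximum, so there is at most one.

Since $\kappa(0+)=0$ and $\kappa(\lambda)/M=1+(1-c)/\lambda+O(\lambda^{-2})$ at infinity, the conditions of Corollary 3.1 hold, with $v_0=c$. We conclude that for all $M,c>0$ and atomless $P_0$, almost surely,
$$
\sqrt n(P-\mathbb P_n)f\mid X^{(n)}\rightsquigarrow N\bigl(0,(c\wedge1)\,\sigma_f^2\bigr).
$$
For $c=1/2$ and $\sigma_f>0$, the central 95% credible interval for $Pf$ has limiting coverage of about 83%. The limiting coverage tends to zero as $c\to0$. Yet for every $c$ the Lévy density is $Ms^{-1}(1+O(s))$ at zero, just as for the gamma process.

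**Example 6.5** (Lattice of jump sizes). For $\rho=\sum_{j\ge0}\delta_{2^{-j}}$ the function $\kappa$ is bounded. The posterior therefore contracts at rate $n^{-1/2}$ at every atomless $P_0$. It is inconsistent at $P_0=\frac25\delta_x+\frac35\delta_y$, because $p_n\to0$ while $P\{x\}/P\{y\}$ is always a power of 2. This reverses the familiar pattern of Example 6.2.

## 7 Discussion

The posterior of a normalised completely random measure can fail in two ways. It can keep too much mass away from the observations, which causes bias. It can also weight the observations too evenly, which makes credible intervals too short. The quantity $\varepsilon_n$ detects both. For self-decomposable priors, Theorem 5.1 shows that the probability of a new value alone determines the distance to the Bayesian bootstrap, up to a factor 3. By (2.4), this probability can be computed for a given data set by one-dimensional integration.

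One may object that discrete priors are not intended for atomless distributions. However, a discrete distribution with many small atoms also produces samples without ties. Theorem 5.2 shows that such samples decide whether the approximation holds uniformly in the data.

Some questions remain. For Lévy measures outside (5.1) we have no characterisation at distributions with atoms. For non-homogeneous intensities our conditions are only sufficient, and we have treated only bounded functions $f$. A separate problem arises when the random measure is the mixing distribution of a kernel, for which see Franssen et al. (2024). In another direction, Catalano and Lavenant (2023) use optimal transport to study the rate at which two posteriors of this type merge, and it would be interesting to compare their distance with $W_n$.

## 8 The mixing distribution

In this section we bound $np_n=\mathbb E_n\kappa(\Lambda)$. As in Eggen et al. (2023), we combine an upper bound on the mixing density over the unwanted region with a lower bound on the normalising constant. They need to exclude small values of $\Lambda$, whereas we must exclude large values of $\kappa(\Lambda)$.

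**Lemma 8.1.** *For all data and all $\lambda_*,u>0$, the total mass of the measure (2.2) is at least $L(\lambda_*)e^{-\psi(\lambda_*)}/n$, and*
$$
np_n\le u+n\int_{\{\kappa>u\}}\frac{L(\lambda)}{L(\lambda_*)}\,e^{\psi(\lambda_*)-\psi(\lambda)}\,d\psi(\lambda).
$$

*Proof.* The function $L(\lambda)/\lambda^n$ is decreasing and $\psi$ is increasing. The mass of $(0,\lambda_*)$ is therefore at least
$$
L(\lambda_*)e^{-\psi(\lambda_*)}\int_0^{\lambda_*}(\lambda/\lambda_*)^n\,\frac{d\lambda}\lambda .
$$
This is the first assertion. The second follows from (2.4), by splitting at $\kappa=u$ and using $\kappa\,d\lambda/\lambda=d\psi$. ∎

**Lemma 8.2** (Mean and mode). *For every $n$ we have $\theta_n\le2h_{2n}+1$. For all sufficiently large $n$ we have $h_n\le4\theta_{2n+1}$.*

*Proof.* Apply Lemma 8.1 to distinct observations, with $\lambda_*=\lambda_{2n}$ and $u=2h_{2n}$. Put $t=\psi(\lambda)-\psi(\lambda_{2n})$. By (4.1), $(\kappa/h_{2n})^n\le e^{t/2}$, and hence $t>2n\log2$ on $\{\kappa>u\}$. Therefore
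$$
\theta_n\le2h_{2n}+n\int_{2n\log2}^\infty e^{-t/2}\,dt=2h_{2n}+n2^{1-n}\le2h_{2n}+1 .
$$

For the second inequality, put $t=\psi(\lambda)-\psi(\lambda_n)$, so that $(\kappa/h_n)^{2n}\le e^{2t}$. We use the first assertion of Lemma 8.1 with $2n+1$ observations and $\lambda_*=\lambda_n$. This gives
$$
\pi_{2n+1}(\kappa<h_n/2)\le\frac{2n+1}{h_n}\int_{-\infty}^\infty(4^{-n}\wedge e^{2t})\,e^{-t}\,dt=\frac{(2n+1)2^{1-n}}{h_n}.
$$
Since $h_n\ge h_1>0$, the right side is eventually below $1/2$. Then $\theta_{2n+1}\ge h_n/4$. ∎

**Lemma 8.3** (Discrete samples). *Under (5.1), $p_n\to0$ almost surely, for every discrete $P_0$.*

*Proof.* If $\kappa$ is bounded, this follows from (2.4). Otherwise, fix $\epsilon>0$ and choose $\lambda_*$ with $\kappa(\lambda_*)=\epsilon n$. Since $\kappa(\lambda)=o(\lambda)$, we have $\lambda_*/n\to\infty$. Take $s_0$ with $c=k(s_0)/2>0$. By (5.2) and Markov's inequality, eventually $\kappa_m(\lambda_*)\ge c$ for all $m\le n$.

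Let $T_n=\sum_jN_j1\{N_j\le\sqrt n\}$. Every fixed atom of $P_0$ eventually has multiplicity above $\sqrt n$, and finitely many atoms carry almost all the mass. Hence $T_n/n\to0$ almost surely.

Consider $\lambda$ with $\kappa(\lambda)>2\epsilon n$, and put $t=\psi(\lambda)-\psi(\lambda_*)$. Because $\kappa$ is nondecreasing, (2.1) gives
$$
t\ge\epsilon n\log(\lambda/\lambda_*),\qquad\kappa(\lambda)\le\epsilon n+t .
$$
In particular, $t>\epsilon n$ and $\kappa(\lambda)\le2t$.

If $N_j\le\sqrt n$, we bound $\kappa_{N_j}(\lambda)/\kappa_{N_j}(\lambda_*)$ by $(\lambda/\lambda_*)^{N_j}$. For the other indices, of which there are at most $\sqrt n$, we bound it by $2t/c$. For large $n$, uniformly in $t>\epsilon n$, this yields
$$
\log\frac{L(\lambda)}{L(\lambda_*)}\le\frac{T_n}{\epsilon n}\,t+\sqrt n\log\frac{2t}c\le\frac t2 .
$$
Lemma 8.1 with $u=2\epsilon n$ now gives $p_n\le2\epsilon+2e^{-\epsilon n/2}$. As $\epsilon$ is arbitrary, the result follows. ∎

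**Lemma 8.4** (Arbitrary ties). *Assume (5.1) and $h_n=o(n/\log n)$. Then there is an $n_0$, depending only on $\rho$, such that $np_n\le12h_{2n}+1$ for all $n\ge n_0$ and all data.*

*Proof.* Write $k(s)=\nu(s,\infty)$ for a measure $\nu$ on $(0,\infty)$. By (5.2),
$$
\kappa(\lambda)=\int(1-e^{-\lambda r})\,\nu(dr),\qquad\eta(\lambda)\kappa(\lambda)=\int\lambda re^{-\lambda r}\,\nu(dr).
$$
For $x\le1$ we have $1-e^{-x}\le e\cdot xe^{-x}$. Splitting the first integral at $r=1/\lambda$ therefore gives
$$
\kappa(\lambda)\le e\,\eta(\lambda)\kappa(\lambda)+k(1/\lambda).
$$

Abbreviate $h=h_{2n}$. Since $\eta(\lambda_{2n})=h/(2n)\to0$, we have $k(1/\lambda_{2n})\ge h/2$ for large $n$. Set $\lambda_*=2n\lambda_{2n}$. For every $m\le n$,
$$
\kappa_m(\lambda_*)\ge k(1/\lambda_{2n})\Pr(\Gamma_m\le2n)\ge h/4 .
$$

Put $t(\lambda)=\psi(\lambda)-\psi(\lambda_{2n})$. By (2.1) and (4.1), $e^{-t/(2n)}\,dt\le h\,d\lambda/\lambda$. Integrating from $\lambda_{2n}$ to $\lambda_*$ gives
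$$
1-e^{-t(\lambda_*)/(2n)}\le\frac{h\log(2n)}{2n}\to0 .
$$
Hence $t(\lambda_*)\le n$ for large $n$.

On the set $\{\kappa>12h\}$, inequality (4.1) shows that $t>2n\log12$. On the same set, as $\kappa_m\le\kappa$ and $K_n\le n$,
$$
\frac{L(\lambda)}{L(\lambda_*)}\le\Bigl(\frac{4\kappa(\lambda)}h\Bigr)^n\le4^ne^{t/2}.
$$
Lemma 8.1 with $u=12h$ yields
$$
np_n\le12h+n\,4^ne^n\int_{2n\log12}^\infty e^{-t/2}\,dt=12h+2n(e/3)^n .
$$
The last term tends to zero, and none of the thresholds on $n$ depends on the data. ∎
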